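\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}

\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\renewcommand{\rho}{\varrho}

\title[The conical Cartan-Hadamard Theorem]{The Cartan-Hadamard Theorem for Conical Geodesic Bicombings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
B. Miesch proved a Cartan-Hadamard Theorem for local geodesic bicombings which are convex and consistent with taking subsegments.

We drop consistency and assume only the conical inequality. A complete, simply-connected length space with such a local bicombing is contractible, and it has a global conical bicombing if it is locally compact. Without local compactness, the second conclusion fails.

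We also consider bicombings which are given on the members of an open cover and differ on the overlaps. For locally compact spaces, the theorem remains true if the geodesics of length $h$ differ by $o(h^2)$. For every $a<2$, there is a compact counterexample in which they differ by $O(h^a)$.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:introduction}

Let $X$ be a metric space and $W\subset X\times X$. A \emph{geodesic bicombing over $W$} assigns to each $(x,y)\in W$ a constant speed geodesic $\sigma_{xy}=\sigma(x,y,\cdot)\colon[0,1]\to X$ from $x$ to $y$. It is \emph{conical} if
\begin{equation}\label{eq:conical}
d(\sigma_{xy}(t),\sigma_{x'y'}(t))\le(1-t)\,d(x,x')+t\,d(y,y')
\end{equation}
for all $(x,y),(x',y')\in W$ and $t\in[0,1]$. We write ``on $U$'' for ``over $U\times U$'', and if no domain is mentioned, then $W=X\times X$. A \emph{local geodesic bicombing} is a geodesic bicombing over a neighborhood of the diagonal. We call it \emph{conical} if every point has a neighborhood on which it is conical.

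A bicombing is \emph{consistent} if subsegments of selected geodesics are again selected. Together with \eqref{eq:conical}, this makes the distance between two selected geodesics a convex function. Building on work of S. Alexander and R. Bishop \cite{Ale}, B. Miesch showed that on a complete, simply-connected length space, every consistent, conical local geodesic bicombing gives rise to a unique global one \cite[Theorem 1.1]{Mie}. Consistency is needed there already to define the local geodesics which make up the universal cover. It is, however, easily lost. For instance, $1$-Lipschitz retractions preserve \eqref{eq:conical} but destroy both consistency and convexity \cite[Lemma 2.1, Example 2.2]{Des}. Our main result needs nothing but the conical inequality.

\begin{Thm}\label{thm:main}
Let $X$ be a complete, simply-connected length space with a conical local geodesic bicombing $\sigma$. Then the following holds.
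\begin{enumerate}[(i)]
\item $X$ is contractible.
\item If $X$ is locally compact, then $X$ admits a conical geodesic bicombing $\tilde\sigma$. Every isometry which preserves $\sigma$ preserves $\tilde\sigma$, and every local geodesic which is consistent with $\sigma$ is a geodesic of $\tilde\sigma$.
\item If $\sigma$ is defined and conical on all balls of some fixed radius, then, for every $R>0$, there is a conical geodesic bicombing over $\Delta_R:=\{(x,y):d(x,y)\le R\}$.
\end{enumerate}
\end{Thm}

Thus a compact length space with a conical local geodesic bicombing is aspherical, and its fundamental group acts geometrically on a space with an equivariant conical geodesic bicombing. In particular, this group is semihyperbolic; see \cite[Section III.$\Gamma$.4]{Bri}. By a theorem of D. Descombes and U. Lang \cite[Theorem 1.1]{Des}, the space in (ii) also has a geodesic bicombing for which all functions $t\mapsto d(\sigma_{xy}(t),\sigma_{x'y'}(t))$ are convex.

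Miesch's theorem does not require local compactness, and neither does the local-to-global theorem of T. Haettel for uniformly locally injective spaces \cite{Hae1}. One would therefore like to remove this hypothesis from (ii), or at least to take $R=\infty$ in (iii). Neither is possible.

\begin{Thm}\label{thm:noncompact}
There is a complete, separable, contractible geodesic metric space which has a conical geodesic bicombing over $\Delta_R$ for every $R>0$, but no conical geodesic bicombing.
\end{Thm}

Nor can one ask in (ii) that $\tilde\sigma=\sigma$ near the diagonal, even if $X$ is compact; see Example~\ref{expl:germ}.

There is a weaker way to localize \eqref{eq:conical}. A \emph{conical atlas} is an open cover $\{U_i\}$ of $X$ together with a conical geodesic bicombing $\sigma^i$ on each $U_i$. We say that the charts \emph{agree up to $o(h^2)$} if every point of $U_i\cap U_j$ has a neighborhood $V$ with
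$$\sup\big\{d(\sigma^i_{xy}(t),\sigma^j_{xy}(t)) : x,y\in V,\ d(x,y)\le h,\ t\in[0,1]\big\}=o(h^2)$$
as $h\to0$, and similarly for $O(h^a)$. In \cite{Mie}, the charts have to coincide on their overlaps. In applications, this is deduced from a uniqueness theorem, as in \cite[Section 3]{Mie} and \cite{Hae2}. The next two results show that exact agreement is unnecessary, that some agreement is necessary, and that the critical exponent is $2$.

\begin{Thm}\label{thm:atlas}
Let $X$ be a complete, locally compact, simply-connected length space with a conical atlas whose charts agree up to $o(h^2)$. Then $X$ admits a conical geodesic bicombing.
\end{Thm}

\begin{Thm}\label{thm:compact}
For every $a\in(0,2)$, there is a compact, contractible geodesic metric space which admits no conical geodesic bicombing, but has a conical atlas of two charts which agree up to $O(h^a)$. Each chart is isometric to a convex subset of a Banach space with its linear segments.
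\end{Thm}

In particular, the existence of a conical, or of a consistent and conical, geodesic bicombing is not a local property of compact, simply-connected length spaces. We do not settle the borderline case $O(h^2)$. We also leave open whether there are finite-dimensional examples as in Theorem~\ref{thm:compact}, and whether Theorem~\ref{thm:main}(i) holds for arbitrary conical atlases.

The paper has three further sections. In Section~\ref{sec:local}, we straighten compact families of curves by finitely many local replacements and deduce Theorem~\ref{thm:main}. The argument combines Birkhoff's curve shortening with the alternation between two overlapping intervals from \cite{Ale}, which is also used in \cite{Des,Mie}. Unlike in these papers, the straightened curves are not required to converge. Since the method tolerates an error of order $o(h^2)$, charts can be glued, and this gives Theorem~\ref{thm:atlas} in Section~\ref{sec:atlas}. Theorems~\ref{thm:noncompact} and~\ref{thm:compact} are proved in Section~\ref{sec:examples}.


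\section{Conical Local Geodesic Bicombings}\label{sec:local}

We write $U(x,r)$ for the open ball of radius $r$ around $x$, and $D(f,g)$ for the supremum distance between two maps into $X$. Curves are defined on $[0,1]$. Note that a $d(x,y)$-Lipschitz curve from $x$ to $y$ is a geodesic. A curve $c$ is a \emph{local geodesic consistent with $\sigma$} if there is some $\delta>0$ such that $c((1-t)a+tb)=\sigma_{c(a)c(b)}(t)$ whenever $0\le b-a\le\delta$ and $t\in[0,1]$.

\begin{Def}\label{def:almost}
Let $\sigma$ be a local geodesic bicombing on $X$. An open set $U$ is \emph{regular} if $\sigma$ is defined on $U$ and there is a bounded, non-decreasing function $\omega\ge0$ with $\omega(h)=o(h^2)$ as $h\to 0$ such that
\begin{equation}\label{eq:almost}
d(\sigma_{xy}(t),\sigma_{x'y'}(t))\le(1-t+\omega(h))\,d(x,x')+(t+\omega(h))\,d(y,y')
\end{equation}
for all $t\in[0,1]$ and all $x,y,x',y'\in U$ with $d(x,y),d(x',y')\le h$. We call $\sigma$ \emph{almost conical} if the regular sets cover $X$.
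\end{Def}

Throughout this section, $X$ is a complete length space with an almost conical local geodesic bicombing $\sigma$. We only use $\sigma$ on regular sets, where it is continuous. For every compact set $K\subset X$, a finite subcover yields some $r>0$ such that all balls $U(z,r)$ with $z\in K$ are regular with the same function $\omega$.

An interval $I=[a,b]\subset[0,1]$ is \emph{admissible} for a curve $c$ if $c(I)$ lies in a regular set. In this case, let $S_Ic$ be the curve which agrees with $c$ outside $I$ and satisfies
$$S_Ic\,((1-t)a+tb)=\sigma_{c(a)c(b)}(t)\quad\text{for }t\in[0,1].$$
A \emph{word in $J$} is a finite sequence $w=(I_1,\dots,I_m)$ of closed subintervals of $J$, and its \emph{mesh} is the largest of their lengths. The word is admissible for $c$ if $S_wc:=S_{I_m}\cdots S_{I_1}c$ is defined. The operation $S_w$ fixes endpoints and constant curves, and it does not increase Lipschitz constants.

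A \emph{family} is a continuous map $F\colon P\times[0,1]\to X$, where $P$ is a compact metric space and the curves $F(p,\cdot)$ have a common Lipschitz constant. If $w$ is admissible for all these curves, we call it admissible for $F$ and obtain a new family $S_wF$. The maps $S_{[a,s]}F$, $s\in[a,b]$, form a homotopy from $F$ to $S_{[a,b]}F$. Hence $F$ and $S_wF$ are joined by a homotopy which fixes endpoints and constant curves.

Given a path $\gamma$ in $P$, let $e_F(t)\in[0,\infty]$ denote the length of the transversal curve $s\mapsto F(\gamma(s),t)$.

\begin{Def}\label{def:straighten}
Let $F$ be a family and $J=[a,b]\subset[0,1]$. An admissible word $w$ in $J$ of mesh at most $\epsilon$ is said to \emph{$\epsilon$-straighten $F$ on $J$} if
$$e_{S_wF}((1-t)a+tb)\le(1-t)\,e_F(a)+t\,e_F(b)+\epsilon\sup\nolimits_Je_F$$
for all $t\in[0,1]$ and all paths $\gamma$ with $\sup_Je_F<\infty$. The pair $(F,J)$ is \emph{good} if there is such a word for every $\epsilon>0$.
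\end{Def}

In the next two proofs, we rescale $J$ to $[0,1]$, which only strengthens the condition on the mesh. The words we construct do not depend on $\gamma$. For the estimates, we fix a path $\gamma$ with $M:=\sup_Je_F<\infty$ and write
$$u(t):=e_G(t)-(1-t)\,e_F(0)-t\,e_F(1),$$
where $G$ is the family at the current stage. Then $u(0)=u(1)=0$ and $e_G\le M+u$ at every stage, and $u\le M$ at the beginning.

\begin{Lem}\label{lem:small}
Let $F$ be a family of $L$-Lipschitz curves and $J=[a,b]$. Assume that, for some $r>L(b-a)$, all balls $U(F(p,a),r)$ are regular with the same function $\omega$. Then $(F,J)$ is good.
\end{Lem}

\begin{proof}
Every $L$-Lipschitz curve $c$ with $c(a)=F(p,a)$ maps $J$ into $U(F(p,a),r)$. Hence all words in $J$ are admissible. Let $G$ be obtained from $F$ by such a word and let $I=[a',b']\subset J$. For $p'$ near $p$, the set $G(p',J)$ also lies in $U(F(p,a),r)$. So we can sum \eqref{eq:almost} over fine partitions of $\gamma$ and get
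\begin{equation}\label{eq:move}
e_{S_IG}((1-t)a'+tb')\le(1-t+\omega(h))\,e_G(a')+(t+\omega(h))\,e_G(b')
\end{equation}
for $h\ge L(b'-a')$.

Now rescale $J$ to $[0,1]$; the curves remain $L$-Lipschitz. Given $\epsilon\in(0,1)$, choose $n\ge2/\epsilon$ with $10n^2\omega(2L/n)\le\epsilon$. Put $t_i:=i/n$ and $I_i:=[t_{i-1},t_{i+1}]$, and consider the word $v:=(I_1,\dots,I_{n-1})$. The function $\psi(t):=1+t(1-t)$ satisfies $1\le\psi\le\frac54$ and
$$\tfrac12\big(\psi(t_{i-1})+\psi(t_{i+1})\big)=\psi(t_i)-\tfrac1{n^2}.$$

Suppose that, at some stage, $u(t_j)\le\Lambda\psi(t_j)$ for all $j$, where $\epsilon M\le\Lambda\le M$. Then $e_G(t_j)\le\frac94M$. If we apply $S_{I_i}$, the terms of \eqref{eq:move} which contain $\omega$ add up to at most $5M\omega(2L/n)\le\Lambda/(2n^2)$. The values $u(t_j)$ with $j\ne i$ do not change, and the new function $u$ satisfies
$$u(t_i)\le\Lambda\psi(t_i)-\frac{\Lambda}{2n^2}\le\Big(1-\frac2{5n^2}\Big)\Lambda\psi(t_i)\qquad\text{and}\qquad u\le2\Lambda\ \text{ on }I_i.$$
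In particular, our supposition persists. After applying all of $v$, we therefore have $u\le2\Lambda$ on $[0,1]$, and the supposition holds with $\max\{\epsilon M,(1-\frac2{5n^2})\Lambda\}$ in place of $\Lambda$.

We may start with $\Lambda=M$. After a number of repetitions of $v$ which depends only on $n$ and $\epsilon$, we reach $\Lambda=\epsilon M$. One more repetition gives $u\le2\epsilon M$, so that $F$ has been $2\epsilon$-straightened.
\end{proof}

\begin{Lem}\label{lem:thirds}
Let $J'$ and $J''$ be the first and the last two thirds of $J$. If $(S_wF,J')$ and $(S_wF,J'')$ are good for every admissible word $w$ in $J$, including the empty one, then $(F,J)$ is good.
\end{Lem}

\begin{proof}
After rescaling, $J'=[0,\frac23]$ and $J''=[\frac13,1]$. Given $\epsilon>0$, choose $k\ge2$ and $\eta>0$ with $2^{2-k}+6\eta\le\epsilon$ and $(1+\eta)^k\le2$. We perform $k$ steps, in which the current family is $\eta$-straightened alternately on $J'$ and on $J''$. A step multiplies $\sup_Je_G$ by at most $1+\eta$, so $e_G\le2M$ throughout.

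The interval treated in step $j$ has one endpoint in $\{0,1\}$, where $u$ vanishes. Let $u_j$ be the positive part of $u$ at its other endpoint. After step $j$, we have $u\le u_j+2\eta M$ on this interval and $u\le\frac12u_j+2\eta M$ at its midpoint. This midpoint is the inner endpoint of the next interval, so $u_{j+1}\le\frac12u_j+2\eta M$. As $u_1\le M$, it follows that $u_j\le(2^{1-j}+4\eta)M$. Every point of $J$ is treated for the last time in step $k-1$ or in step $k$. Hence, in the end, $u\le(2^{2-k}+6\eta)M\le\epsilon M$ on $J$.
\end{proof}

The following proposition takes the place of the exponential map of \cite{Mie}. No lower bound on the size of the regular sets is assumed.

\begin{Prop}\label{prop:straighten}
For every family $F$, the pair $(F,[0,1])$ is good.
\end{Prop}

\begin{proof}
Suppose not, and let $L$ be a Lipschitz constant for the curves of $F$. Starting with $(F_0,J_0):=(F,[0,1])$, Lemma~\ref{lem:thirds} yields pairs $(F_k,J_k)$ which are not good, where the intervals $J_k=[a_k,b_k]$ are nested and have length $(\frac23)^k$, and $F_{k+1}$ is obtained from $F_k$ by a word in $J_k$.

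Put $f_k:=F_k(\cdot,a_k)\colon P\to X$. Since $F_{k+1}(\cdot,a_k)=f_k$, we have $D(f_k,f_{k+1})\le L(\frac23)^k$. As $X$ is complete, the maps $f_k$ converge uniformly to a continuous map $f$. The set $f(P)$ is compact, so there is some $r>0$ such that all balls $U(f(p),2r)$ are regular with the same $\omega$. For large $k$, we have $D(f_k,f)<r$ and $L(b_k-a_k)<r$. Then $(F_k,J_k)$ is good by Lemma~\ref{lem:small}, a contradiction.
\end{proof}

To apply this, we need families whose transversal curves have bounded length.

\begin{Lem}\label{lem:lipschitz}
Let $f\colon[0,1]^k\to X$ be a continuous map whose restriction to the boundary is Lipschitz. Then $f$ is homotopic, relative to the boundary, to a Lipschitz map.
\end{Lem}

\begin{proof}
We first approximate $f$ uniformly by Lipschitz maps, treating one variable at a time. Let $g$ be continuous and uniformly Lipschitz in the first $j-1$ variables. On every line in the $j$-th direction, replace $g$ by the broken $\sigma$-geodesic through its values at the multiples of $1/n$. For large $n$, this gives a continuous map which is as close to $g$ as we wish. It is uniformly Lipschitz in the $j$-th variable by construction, and in the first $j-1$ variables by \eqref{eq:almost} and compactness.

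Now let $g$ be Lipschitz and close to $f$. Then $H(z,s):=\sigma(f(z),g(z),s)$ is a homotopy from $f$ to $g$, and its restriction to boundary points $z$ is Lipschitz. Attaching this restriction to $g$ as a collar gives the required map.
\end{proof}

\begin{Cor}\label{cor:aspherical}
We have $\pi_k(X)=0$ for all $k\ge2$.
\end{Cor}

\begin{proof}
By Lemma~\ref{lem:lipschitz}, every class is represented by an $L$-Lipschitz map $F\colon P\times[0,1]\to X$, for some $L$, where $P=[0,1]^{k-1}$ and the boundary is sent to the base point $x_0$. Let $w$ be a word which $\epsilon$-straightens $F$ on $[0,1]$. Then $S_wF$ represents the same class. Given $p\in P$, let $\gamma$ be a segment of length at most $1$ from $p$ to $\partial P$. We have $e_F\le L$ and $e_F(0)=e_F(1)=0$, and hence $d(S_wF(p,t),x_0)\le\epsilon L$ for all $t$. For small $\epsilon$, the image of $S_wF$ lies in a regular neighborhood of $x_0$, and we can contract it along the geodesics $\sigma_{xx_0}$.
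\end{proof}

\begin{Cor}\label{cor:finite}
Let $X$ be simply-connected, let $\mathcal C$ be a finite set of Lipschitz curves and let $\epsilon>0$. Then there is a word $w$ of mesh at most $\epsilon$, admissible for all curves in $\mathcal C$, such that
$$d(S_wc(t),S_wc'(t))\le(1-t)\,d(c(0),c'(0))+t\,d(c(1),c'(1))+\epsilon$$
for all $c,c'\in\mathcal C$ and $t\in[0,1]$.
\end{Cor}

\begin{proof}
For each pair $c,c'\in\mathcal C$ and $i=0,1$, join $c(i)$ to $c'(i)$ by a Lipschitz curve of length at most $d(c(i),c'(i))+\frac\epsilon2$. By simple connectivity and Lemma~\ref{lem:lipschitz}, these two curves and $c,c'$ are the sides of a Lipschitz map $[0,1]^2\to X$. All these squares together form one family $F$, for which $P$ is a finite disjoint union of intervals. Let $L\ge1$ be a common Lipschitz constant of the squares, and let $w$ be a word which $\frac{\epsilon}{2L}$-straightens $F$ on $[0,1]$. The claim follows by taking for $\gamma$ the components of $P$.
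\end{proof}

\begin{Cor}\label{cor:proper}
If $X$ is simply-connected and locally compact, then the conclusion of Theorem~\ref{thm:main}(ii) holds.
\end{Cor}

\begin{proof}
By the Hopf-Rinow Theorem \cite[Proposition I.3.7]{Bri}, $X$ is proper and geodesic. The pairs $i=(\mathcal C,\epsilon)$ form a directed set, with $\mathcal C$ increasing and $\epsilon$ decreasing. Choose words $w_i$ by Corollary~\ref{cor:finite} and an ultrafilter which contains all tails of this directed set. If $c$ is a Lipschitz curve, then $S_{w_i}c$ is eventually defined and stays in a fixed compact ball. Hence the limit $\bar c(t):=\lim_iS_{w_i}c(t)$ along the ultrafilter exists, and
$$d(\bar c(t),\bar c'(t))\le(1-t)\,d(c(0),c'(0))+t\,d(c(1),c'(1))$$
for all Lipschitz curves $c,c'$. In particular, $\bar c$ depends only on $x=c(0)$ and $y=c(1)$, and we put $\tilde\sigma_{xy}:=\bar c$. Taking a geodesic for $c$, we see that $\tilde\sigma_{xy}$ is $d(x,y)$-Lipschitz. So $\tilde\sigma$ is a conical geodesic bicombing.

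An isometry which preserves $\sigma$ commutes with every $S_w$ and therefore preserves $\tilde\sigma$. A local geodesic $c$ which is consistent with $\sigma$ is fixed by all admissible words of sufficiently small mesh, and therefore $\bar c=c$.
\end{proof}

\begin{Rem}
The condition $\omega(h)=o(h^2)$ in Definition~\ref{def:almost} is optimal. On small balls of the round sphere $S^2$, the formula for Jacobi fields shows that the shortest arcs satisfy \eqref{eq:almost} with $\omega(h)=O(h^2)$. But the conclusions of Corollaries~\ref{cor:aspherical} and~\ref{cor:proper} fail for $S^2$.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), we use the following result of J. Milnor \cite[Lemma 4]{Mil}. Suppose that a paracompact space has paths $\sigma_{xy}$ from $x$ to $y$, defined over a neighborhood of the diagonal, continuous in $(x,y,t)$ and constant for $x=y$. Suppose also that it is covered by open sets $V$ such that $\sigma_{xy}$ is defined and lies in $V$ for all $x,y\in V$. Then it has the homotopy type of a CW complex. In our case, \eqref{eq:conical} with $x'=y'=z$ shows that all small balls $U(z,r)$ can serve as sets $V$. So $X$ is contractible by Corollary~\ref{cor:aspherical} and Whitehead's theorem.

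Part (ii) is contained in Corollary~\ref{cor:proper}.

For (iii), let $\sigma$ be conical on all balls $U(z,3h)$. We first show that $\sigma$ is conical over the whole set $\Delta_h$. Let $(x,y),(x',y')\in\Delta_h$ and $0<\epsilon<h$. Choose a curve $c$ from $x$ to $x'$ and a curve $c'$ from $y$ to $y'$ with Lipschitz constants $d(x,x')+\epsilon$ and $d(y,y')+\epsilon$, respectively. By Corollary~\ref{cor:finite}, we may assume that $D(c,c')<2h$. If $s'$ is close to $s$, then $c(s),c'(s),c(s'),c'(s')$ lie in $U(c(s),3h)$. Summing \eqref{eq:conical} over a fine partition and letting $\epsilon\to0$, we obtain \eqref{eq:conical} for $(x,y)$ and $(x',y')$.

We finish with discrete geodesics, similar to those in \cite{Bas,Des}. Fix $n\ge2$ with $R/n<h/2$. For $(x,y)\in\Delta_R$, consider the chains $x=x_0,x_1,\dots,x_n=y$ whose steps $d(x_{i-1},x_i)$ are at most $h/2$. They form a complete metric space with respect to
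$$\max_{0<i<n}\frac{d(x_i,x_i')}{i(n-i)}.$$
Let $T$ replace all $x_i$ with $0<i<n$ simultaneously by $\sigma(x_{i-1},x_{i+1},\frac12)$. Since $\sigma$ is conical over $\Delta_h$, the map $T$ does not increase the largest step, and it is $(1-4/n^2)$-Lipschitz. So the iterates of every chain converge to the unique fixed point of $T$. As $X$ is a length space, the steps of this fixed chain are at most $d(x,y)/n$. Joining its consecutive points by $\sigma$, we get a geodesic $\sigma^R_{xy}$. For two fixed chains, possibly with different endpoints, the sequence $i\mapsto d(x_i,x_i')$ is convex. Hence $\sigma^R$ satisfies \eqref{eq:conical} at the times $i/n$, and then at all times because $\sigma$ is conical over $\Delta_h$.
\end{proof}


\section{Conical Atlases}\label{sec:atlas}

Interpolating between two charts with a cutoff function produces an error in \eqref{eq:conical} which is proportional to the distance between their geodesics. This is the reason for Definition~\ref{def:almost}.

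\begin{Lem}\label{lem:glue}
Let $X$ be a proper metric space with a conical atlas whose charts agree up to $o(h^2)$. Then $X$ has an almost conical local geodesic bicombing.
\end{Lem}

\begin{proof}
Choose Lipschitz functions $\varphi_1,\varphi_2,\ldots\colon X\to[0,1]$ with a locally finite family of supports, such that the interiors of the sets $\{\varphi_i=1\}$ cover $X$ and the support of $\varphi_i$ lies in a chart, which we denote by $(U_i,\sigma^i)$. For $z\in X$, let $N(z)$ be the finite set of all $i$ with $z\in\operatorname{spt}\varphi_i$. Choose $r_z>0$ so small that $U(z,2r_z)$ lies in $U_i$ for $i\in N(z)$, misses $\operatorname{spt}\varphi_i$ for $i\notin N(z)$, and
$$\delta(h):=\sup\big\{D(\sigma^i_{xy},\sigma^j_{xy}) : i,j\in N(z),\ x,y\in U(z,r_z),\ d(x,y)\le h\big\}=o(h^2).$$

Let $x,y\in U(z,r_z)$. All geodesics from $x$ to $y$ lie in $U(z,2r_z)$. Start with $c_{xy}:=\sigma^{\min N(z)}_{xy}$. Then run through $i\in N(z)$ in increasing order, and each time replace $c_{xy}$ by
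$$\hat c_{xy}(t):=\sigma^i\big(c_{xy}(t),\sigma^i_{xy}(t),\varphi_i(x)\big).$$
By \eqref{eq:conical}, this curve is $d(x,y)$-Lipschitz and hence again a geodesic from $x$ to $y$. Let $\sigma_{xy}$ be the final result. A step with $\varphi_i(x)=0$ has no effect. A step with $\varphi_i(x)=1$, of which there is at least one, yields $\sigma^i_{xy}$ regardless of the previous ones. Therefore $\sigma_{xy}$ does not depend on $z$, and $\sigma$ is a local geodesic bicombing.

We claim that, at each stage, there is a constant $C$ such that the geodesics $c_{xy}$ satisfy \eqref{eq:almost} on $U(z,r_z)$ with $\omega=C\delta$, and $D(c_{xy},\sigma^j_{xy})\le C\delta(d(x,y))$ for all $j\in N(z)$. This is clear at the beginning. The second property passes to $\hat c$ since $D(\hat c_{xy},\sigma^i_{xy})\le D(c_{xy},\sigma^i_{xy})$. For the first one, we estimate
\begin{align*}
d(\hat c_{xy}(t),\hat c_{x'y'}(t))\le{}&(1-\varphi_i(x))\,d(c_{xy}(t),c_{x'y'}(t))+\varphi_i(x)\,d(\sigma^i_{xy}(t),\sigma^i_{x'y'}(t))\\
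&+|\varphi_i(x)-\varphi_i(x')|\,D(c_{x'y'},\sigma^i_{x'y'}).
\end{align*}
If $d(x',y')\le h$, the last term is at most $\operatorname{Lip}(\varphi_i)\,C\delta(h)\,d(x,x')$. This proves the claim, so $U(z,r_z)$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atlas}]
The space $X$ is proper by the Hopf-Rinow Theorem. Apply Lemma~\ref{lem:glue} and then Corollary~\ref{cor:proper}.
\end{proof}


\section{Counterexamples}\label{sec:examples}

All our examples are built from a compact space with two different bicombings. Such spaces appear in \cite[Example 3.5]{Des}, and G. Basso and B. Miesch \cite{BasM} obtained two consistent bicombings on a convex set from a non-affine isometry due to G. Schechtman. We use the latter idea, with the classical Legendre transform as the isometry.

Let $f_0(s):=s^2/2$. Let $C$ be the set of all convex functions $f\colon\mathbb R\to\mathbb R$ such that $f-f_0$ is $2\pi$-periodic and $|f-f_0|\le1$, with the metric $d(f,g):=\|f-g\|_\infty$. This is a convex set of diameter $2$, and it is compact by the Arzel\`a-Ascoli Theorem. The Legendre transform
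$$f^*(\xi):=\sup_{s\in\mathbb R}\,(s\xi-f(s))$$
is $1$-Lipschitz and satisfies $f^{**}=f$ and $f_0^*=f_0$. It also preserves the periodicity condition $f(s+2\pi)=f(s)+2\pi s+2\pi^2$, as one sees by substituting $s+2\pi$ for $s$. So it is an isometric involution of $C$, and
$$\lambda_{fg}(t):=(1-t)f+tg,\qquad\tau_{fg}(t):=\big((1-t)f^*+tg^*\big)^*$$
are two consistent, conical geodesic bicombings on $C$.

\begin{Lem}\label{lem:legendre}
Let $f,g\in C$ and $t\in(0,1)$. Then $\tau_{fg}(t)\le\lambda_{fg}(t)$. If $f,g$ are smooth and $f'\ne g'$, then $\tau_{fg}(t)\ne\lambda_{fg}(t)$. If $f,g$ are smooth and $g''\ge\frac12$, then $D(\lambda_{fg},\tau_{fg})\le\|f'-g'\|_\infty^2$.
\end{Lem}

\begin{proof}
We have
$$\tau_{fg}(t)(s)=\max_{\xi\in\mathbb R}\,\Big((1-t)\big(s\xi-f^*(\xi)\big)+t\big(s\xi-g^*(\xi)\big)\Big),$$
where the maximum is attained because $f^*,g^*\ge f_0-1$. Moreover, $s\xi-f^*(\xi)\le f(s)$, and for smooth $f$, equality holds exactly if $\xi=f'(s)$. The same applies to $g$, and the first two claims follow. For the last one, take $\xi=f'(s)$. From $g(s+v)\ge g(s)+g'(s)v+v^2/4$, we get $s\xi-g^*(\xi)\ge g(s)-(\xi-g'(s))^2$.
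\end{proof}

For $\eta\in(0,1]$, put $f_1:=f_0+\eta\cos\in C$ and
$$\alpha:=\lambda_{f_0f_1},\qquad\beta:=\tau_{f_0f_1},\qquad A:=\alpha([0,1]),\qquad B:=\beta([0,1]).$$
The only midpoint of $f_0$ and $f_1$ in $A$ is $\alpha(\frac12)$, and the only one in $B$ is $\beta(\frac12)$. By Lemma~\ref{lem:legendre}, these two points are different.

The next bicombing is uniformly close to $\lambda$, but agrees with $\tau$ on small scales.

\begin{Lem}\label{lem:kappa}
For every $\epsilon>0$, the pointwise maximum
$$\kappa^\epsilon_{fg}(t):=\max\{\tau_{fg}(t),\lambda_{fg}(t)-\epsilon\}$$
defines a conical geodesic bicombing on $C$ with $D(\kappa^\epsilon_{fg},\lambda_{fg})\le\epsilon$. If $s,s'\in[0,1]$ and $|s-s'|\le\epsilon$, then
\begin{equation}\label{eq:constraint}
d\big(\kappa^\epsilon_{fg}(t),\beta((1-t)s+ts')\big)\le(1-t)\,d(f,\beta(s))+t\,d(g,\beta(s')).
\end{equation}
\end{Lem}

\begin{proof}
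The function $\kappa^\epsilon_{fg}(t)$ is convex, satisfies the periodicity condition and lies between $\tau_{fg}(t)$ and $\lambda_{fg}(t)$. So it belongs to $C$, is $\epsilon$-close to $\lambda_{fg}(t)$, and equals $f$ for $t=0$ and $g$ for $t=1$. Since
$$d(\max\{g_1,g_2\},\max\{h_1,h_2\})\le\max\{d(g_1,h_1),d(g_2,h_2)\},$$
both the Lipschitz bound in $t$ and \eqref{eq:conical} pass from $\lambda$ and $\tau$ to $\kappa^\epsilon$.

Two geodesics from $f$ to $g$ are at distance at most $d(f,g)$. Hence $\kappa^\epsilon_{fg}=\tau_{fg}$ if $d(f,g)\le\epsilon$. In particular, $\kappa^\epsilon(\beta(s),\beta(s'),t)=\beta((1-t)s+ts')$, and \eqref{eq:constraint} is an instance of \eqref{eq:conical}.
\end{proof}

For a metric space $Z$ and a Hilbert space $H$, we equip $Z\times H$ with the metric
$$\rho((z,p),(z',p')):=\big(d(z,z')^2+\|p-p'\|^2\big)^{1/2}.$$
By Minkowski's inequality, the product of a conical geodesic bicombing on $Z$ with the linear one on $H$ is conical. Each example below rests on the following rigidity.

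\begin{Lem}\label{lem:parallel}
Let $X\subset Z\times H$ carry a metric $d\ge\rho$ and a conical geodesic bicombing $\gamma$ with respect to $d$. Consider points
$$x=(a,p),\qquad y=(b,q),\qquad x'=(a,p'),\qquad y'=(b,q')$$
of $X$ such that $d=\rho$ on the pairs $(x,y)$, $(x',y')$, $(x,x')$ and $(y,y')$. Assume that $p'-p$ and $q'-q$ are non-negative multiples of the same vector. Then there is a midpoint $m$ of $a$ and $b$ such that
$$\gamma_{xy}(\tfrac12)=\big(m,\tfrac12(p+q)\big)\qquad\text{and}\qquad\gamma_{x'y'}(\tfrac12)=\big(m,\tfrac12(p'+q')\big).$$
\end{Lem}

\begin{proof}
The curves $\gamma_{xy}$ and $\gamma_{x'y'}$ are also geodesics for $\rho$, so they project to constant speed geodesics in both factors \cite[Proposition I.5.3]{Bri}. Their midpoints thus have the stated form, with two midpoints $m,m'$ of $a$ and $b$. By \eqref{eq:conical},
$$\rho\big(\gamma_{xy}(\tfrac12),\gamma_{x'y'}(\tfrac12)\big)\le\tfrac12\|p'-p\|+\tfrac12\|q'-q\|=\big\|\tfrac12(p'+q')-\tfrac12(p+q)\big\|.$$
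This forces $m=m'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncompact}]
Let $Z$ be the set of all sequences $z=(z_j)_{j\ge1}$ in $C$ which converge to a point of $A$. With the supremum metric, $Z$ is complete and separable. Let $H:=\ell_2\oplus\ell_2$, and let $X$ be the set of all $(z,u,v)\in Z\times H$ such that
\begin{equation}\label{eq:X}
0\le u_j\le j,\qquad v_j\ge0,\qquad d\big(z_j,\beta(u_j/j)\big)+v_j\le2\qquad\text{for all }j.
\end{equation}
This set is closed, and we equip it with the metric $\rho$. Note that the last inequality is automatic if $v_j=0$.

Fix $R>0$ and use $\kappa^{R/j}$ in the $j$-th coordinate of $Z$. For $z,z'\in Z$, Lemma~\ref{lem:kappa} gives
$$\lim_{j\to\infty}\kappa^{R/j}(z_j,z_j',t)=\lambda\big(\lim z_j,\lim z_j',t\big)\in A.$$
So we obtain a conical geodesic bicombing on $Z$, and hence one on $Z\times H$. If $(z,u,v),(z',u',v')\in X$ have distance at most $R$, then $|u_j/j-u_j'/j|\le R/j$ for all $j$. By \eqref{eq:constraint}, the selected geodesic between them satisfies \eqref{eq:X}. Thus $X$ has a conical geodesic bicombing over $\Delta_R$. As $R$ was arbitrary, $X$ is geodesic. Scaling $v$ to $0$ deforms $X$ onto the product of $Z$ with a convex set, so $X$ is contractible.

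Suppose that $\gamma$ is a conical geodesic bicombing on $X$. Let $a,b\in Z$ be the constant sequences with values $f_0$ and $f_1$, and let $e_j$ be the $j$-th unit vector of $\ell_2$. The three pairs
\begin{gather*}
\big((a,0,0),(b,0,0)\big),\qquad\big((a,0,0),(b,je_j,0)\big),\\
\big((a,0,2e_j),(b,je_j,2e_j)\big)
\end{gather*}
consist of points of $X$. By two applications of Lemma~\ref{lem:parallel}, their $\gamma$-midpoints have the same component $m\in Z$. The first pair does not depend on $j$, so neither does $m$. The midpoint of the third pair is $(m,\frac j2e_j,2e_j)$, and \eqref{eq:X} implies $m_j=\beta(\frac12)$. Hence $m$ is the constant sequence with value $\beta(\frac12)$. Since $\beta(\frac12)\notin A$, this contradicts $m\in Z$.
\end{proof}

A compact variant of this construction shows that a conical local geodesic bicombing need not extend to a global one, however much its domain is shrunk.

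\begin{Expl}\label{expl:germ}
Choose $n$ with $1/n<d(\alpha(\frac12),\beta(\frac12))$, so that $\kappa^{1/n}_{f_0f_1}(\frac12)\ne\beta(\frac12)$. Let $Z:=C^{\mathbb N}$ with the metric $(\sum_j4^{-j}d(z_j,z_j')^2)^{1/2}$, and let $H:=\mathbb R\oplus\ell_2$. Let $X\subset Z\times H$ be the compact set of all $(z,u,v)$ with
$$0\le u\le n,\qquad v_j\ge0,\qquad d\big(z_j,\beta(u/n)\big)+2^jv_j\le2\qquad\text{for all }j.$$
Using $\tau$ in every coordinate of $Z$, we get a conical geodesic bicombing on $(X,\rho)$. So $X$ is geodesic and contractible. Using $\kappa^{1/n}$ instead, we get by \eqref{eq:constraint} a conical geodesic bicombing $\sigma$ over $\Delta_1$.

Let $\gamma$ be any conical geodesic bicombing on $X$. Let $a$ be the constant sequence $f_0$, and let $b$ be obtained from $a$ by replacing its $j$-th entry with $f_1$. We apply Lemma~\ref{lem:parallel} to the pairs
\begin{gather*}
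(x,y):=\big((a,0,0),(b,0,0)\big),\qquad\big((a,0,0),(b,n,0)\big),\\
\big((a,0,2^{1-j}e_j),(b,n,2^{1-j}e_j)\big).
\end{gather*}
As before, the entry $z_j$ of $\gamma_{xy}(\frac12)$ equals $\beta(\frac12)$, and therefore $\gamma_{xy}\ne\sigma_{xy}$. Since $\rho(x,y)\le2^{-j}$ and $j$ is arbitrary, $\gamma$ and $\sigma$ agree on no neighborhood of $x$.
\end{Expl}

For Theorem~\ref{thm:compact}, we restrict to a part of $C$ on which $\lambda$ and $\tau$ are close.

\begin{Lem}\label{lem:smooth}
For every integer $k\ge2$, there are a compact set $K\subset C$ and a constant $c$ with the following properties. The set $K$ contains $f_0$, and it contains $f_1$ if $\eta$ is small. For all $f,g\in K$, the geodesics $\lambda_{fg}$ and $\tau_{fg}$ lie in $K$ and
$$D(\lambda_{fg},\tau_{fg})\le c\,d(f,g)^{2-2/k}.$$
\end{Lem}

\begin{proof}
For smooth $f\in C$ with $f''>0$, put
$$Jf:=(f'',\dots,f^{(k)})\colon\mathbb R\to\Omega:=(0,\infty)\times\mathbb R^{k-2}.$$
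The functions $f'$ and $(f^*)'$ are mutually inverse diffeomorphisms of $\mathbb R$. The formulas for the derivatives of an inverse function therefore give a smooth involution $\Phi$ of $\Omega$, independent of $f$, such that $J(f^*)\circ f'=\Phi\circ Jf$. It fixes the point $o:=(1,0,\dots,0)$. The function $\|\Phi-o\|^2$ has a positive definite Hessian at $o$. Hence there is a closed Euclidean ball $E$ around $o$, of radius at most $\frac12$, such that $\Phi(E)$ is convex.

Let $K_0$ be the set of all smooth $f\in C$ for which $(f'',\dots,f^{(k)})$ takes values in $E$. Its Legendre transform is the corresponding set for $\Phi(E)$. Both sets are convex, so $K_0$ is closed under $\lambda$ and $\tau$. It contains $f_0$, and $f_1$ for small $\eta$. For $f,g\in K_0$, we have $g''\ge\frac12$ and $\|(f-g)^{(k)}\|_\infty\le1$. The required estimate on $K_0$ now follows from Lemma~\ref{lem:legendre} and the Landau-Kolmogorov inequality
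$$\|\varphi'\|_\infty\le c_k\|\varphi\|_\infty^{1-1/k}\|\varphi^{(k)}\|_\infty^{1/k}$$
for functions on $\mathbb R$, applied to $\varphi=f-g$. As $\lambda$ and $\tau$ are continuous, we can take for $K$ the closure of $K_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Choose $k$ with $2-2/k\ge a$, let $K$ be given by Lemma~\ref{lem:smooth}, and fix $\eta$ with $f_1\in K$. Then $A,B\subset K$. Consider the compact set
$$X:=\big\{(f,u)\in K\times[0,5] : d(f,A)\le u,\ d(f,B)\le5-u\big\}$$
and its relatively open subsets $U_1:=X\cap\{u<3\}$ and $U_2:=X\cap\{u>2\}$.

Since $K$ has diameter at most $2$, the second constraint is automatic for $u\le3$, and the first one for $u\ge2$. The function $d(\cdot,A)$ is convex along $\lambda$, and $d(\cdot,B)$ is convex along $\tau$. Hence $U_1$ is closed under the product $\sigma^1$ of $\lambda$ with the linear bicombing of $\mathbb R$, and $U_2$ is closed under the corresponding product $\sigma^2$ for $\tau$. The maps $(f,u)\mapsto(f-f_0,u)$ and $(f,u)\mapsto(f^*-f_0,u)$ identify $(U_1,\rho,\sigma^1)$ and $(U_2,\rho,\sigma^2)$ with convex subsets of a Banach space and their linear segments.

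We equip $X$ with the length metric $d$ induced by $\rho$. It agrees with $\rho$ on $U_1$ and on $U_2$, so it defines the same topology. Thus $(X,d)$ is a compact length space and therefore geodesic. The two charts form a conical atlas, and they agree up to $O(h^a)$ by Lemma~\ref{lem:smooth}. Moving $u$ towards $[2,3]$ while keeping $f$ fixed deforms $X$ onto $K\times[2,3]$. Hence $X$ is contractible.

Suppose that $X$ has a conical geodesic bicombing, and put
$$x:=(f_0,0),\qquad y:=(f_1,0),\qquad x':=(f_0,5),\qquad y':=(f_1,5).$$
We have $x,y\in U_1$ and $x',y'\in U_2$, and the segments $\{f_0\}\times[0,5]$ and $\{f_1\}\times[0,5]$ lie in $X$. So Lemma~\ref{lem:parallel} applies and yields a midpoint $m$ of $f_0$ and $f_1$ such that $(m,0)$ and $(m,5)$ belong to $X$. This means that $m\in A\cap B$. Then $\alpha(\frac12)=m=\beta(\frac12)$, which is false.
\end{proof}


\end{document}
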